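\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\begin{document}
\title{Schatten Class Hankel Forms on the Dirichlet Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

We determine, for every $0<p<\infty$, the symbols $b$ for which the Hankel
form $H_b(f,g)=\langle fg,b\rangle_{\cD}$ on the Dirichlet space is in the
Schatten class $\cS_p$. The question was raised by Arcozzi, Rochberg, Sawyer
and Wick \cite{ARSW2}. They settled the case $p=2$, and for $p=1$ they gave a
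necessary condition and a different sufficient one.

Section 2 contains notation and earlier results. In Section 3 we prove a
Dirichlet space counterpart of the Adamyan-Arov-Krein theorem. It gives
two-sided estimates for the singular values of $H_b$ in terms of weighted
rational approximation, and it settles the range $0<p<2$. Sections 4 and 5
give criteria in terms of local integrals of the symbol, first for the trace
class and then for $1<p<\infty$. In the latter range we also characterize the
Schatten class Carleson embeddings and integration operators. We close with
two questions.

\section{Background}

Let $dA$ be normalized area measure on the disk $\D$, let $\|\cdot\|$ be the
norm of $L^2(dA)$, and let $A^2\subset L^2(dA)$ be the Bergman space. An area
integral over a planar set is always taken over the part of the set in $\D$.
The Dirichlet space $\cD$ is normed by
\[
\|f\|_{\cD}^2=\sum_{0}^{\infty}(n+1)|f_n|^2=\|(zf)'\|^2,\qquad f=\sum f_nz^n.
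\]
Its reproducing kernels $k_\zeta$ satisfy $(zk_\zeta)'=(1-\bar\zeta z)^{-1}$.
Put $\delta(z)=1-|z|$ and let $\beta$ be the hyperbolic distance, so that
\begin{equation}\label{hyp}
\beta(z,\zeta)=\log\frac{|1-\bar\zeta z|^2}{\delta(z)\delta(\zeta)}+O(1).
\end{equation}
We will use the estimates \cite[Section 3]{ARSW2}
\begin{equation}\label{kernel}
\|k_z\|_{\cD}^2\sim1+\beta(0,z),\qquad
\|k_z-k_\zeta\|_{\cD}^2\lesssim\beta(z,\zeta).
\end{equation}
Implied constants depend at most on $p$.

Given a holomorphic symbol $b$ we write throughout
\[
u=(zb)'.
\]
The Hankel form, which we also denote by $H[u]$, is defined on polynomials by
\begin{equation}\label{form}
H_b(f,g)=\langle fg,b\rangle_{\cD}=\langle fg,u\rangle_{H^2}
=\int_{\D}(zf)'g\,\bar u\,dA+\int_{\D}zg'f\,\bar u\,dA.
\end{equation}
(The integrals converge if $b\in\cD$, which is necessary for boundedness.) In
\cite{ARSW2} the form is restricted to functions vanishing at the origin. That
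is a change of rank at most two and does not affect membership in $\cS_p$.

For the Hardy space the Schatten class problem was solved by Peller and, for
$p<1$, also by Semmes: the form is in $\cS_p$ exactly when its symbol is in
the Besov space $B_p$; see \cite[Ch.~6]{P}. For $\cD$ the following was known.
We write $T_bf(z)=\int_0^zfb'$ for the closely related integration operator.

\begin{theorem}\label{known}
Let $b=\sum b_nz^n$ be holomorphic in $\D$.
\begin{enumerate}
\item $H_b$ is bounded if and only if $|b'|^2dA$ is a Carleson measure for
$\cD$.
\item $\|H_b\|_{\cS_2}^2\sim\sum(n+1)\log(n+2)|b_n|^2\sim
\int|u|^2(1+\beta(0,z))\,dA$.
\item For $H_b\in\cS_1$ it is necessary that $b\in B_1$, that is,
$\int|b''|\,dA<\infty$, and sufficient that
$\int|b''|\log^{1/2}(e/\delta)\,dA<\infty$. Neither condition is a
characterization.
\item Let $1<p<2$. For $T_b\in\cS_p(\cD)$ it is necessary that
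$\int|b'|^p\delta^{p-2}dA<\infty$ and sufficient that
$\int|b'|^p\delta^{p-2}\log^{p/2}(e/\delta)\,dA<\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof discussion]
Part (1) is the main result of \cite{ARSW1}, and parts (2) and (3) are in
\cite[Section 6]{ARSW2}. Part (4) is due to Pau and Pel\'aez \cite{PP}. They
give further one-sided conditions, and leave the characterization open both
for $1<p<2$ and for $p>2$.
\end{proof}

A one dimensional relative of $H_b$ is the integral operator with kernel
$\varphi(\max(x,y))$, studied by Aleksandrov, Janson, Peller and Rochberg
\cite{AJPR}. They characterized membership in $\cS_p$ for $p>1$, found a
change of behavior at $p=1$, and gave conditions for the trace class, with a
gap between them, in terms of moduli of continuity. That kernel will reappear
in Lemma \ref{local}. Estimating singular values by counting the pieces of an
adapted partition is a method that goes back to Birman and Solomyak \cite{BS}.
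It is used for Hardy operators on trees in \cite{EHL} and for canonical
systems in \cite{LRW}.

We finish with some operator theory; see \cite{GK}, \cite{P}, \cite{Z}. Let
$s_0\geq s_1\geq\cdots$ be the singular values of an operator, form or
integral kernel $T$. Set
\[
\tau_n(T)=\Big(\sum_{k\geq n}s_k^2\Big)^{1/2},\qquad
K(T,\lambda)=\sum_k\min(s_k,\lambda)^2=\min_{n\geq0}\,(n\lambda^2+\tau_n(T)^2).
\]
Thus $\tau_n(T)$ is the Hilbert-Schmidt distance from $T$ to the operators of
rank at most $n$. The functional $K$ is additive over orthogonal sums and does
not increase when $T$ is composed with contractions. It satisfies
$K(S+T,\lambda)\leq2K(S,\lambda)+2K(T,\lambda)$ and
\begin{equation}\label{Kint}
\int_0^\infty K(T,\lambda)\lambda^{p-3}d\lambda=c_p\|T\|_{\cS_p}^p,
\qquad0<p<2.
\end{equation}
A \emph{Bessel sequence} is the image of an orthonormal sequence under an
operator of norm $O(1)$. For two such sequences and $p\geq1$,
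\begin{equation}\label{bessel}
\sum_{j<N}|T(f_j,g_j)|\lesssim\sum_{j<N}s_j,\qquad
\sum_j|T(f_j,g_j)|^p\lesssim\|T\|_{\cS_p}^p.
\end{equation}
A \emph{triangular truncation} multiplies a kernel by the indicator of a set
$\{(z,w):x(z)>y(w)\}$, where $x$ and $y$ are real functions. By Matsaev's
theorem \cite[Ch.~III]{GK} these maps are uniformly bounded on $\cS_p$ for
each $1<p<\infty$.

\section{Rational Approximation}

On the Hardy space, the Adamyan-Arov-Krein theorem identifies the singular
values of a Hankel form with the distances in $BMO$ from its symbol to the
rational functions of given degree \cite[Ch.~4]{P}. Our substitute uses an
$L^2$ distance, with a weight that is chosen along with the rational function.

Let $\cR_n$ be the set of quotients $P/Q$ of polynomials with $\deg P<n$,
$\deg Q\leq n$ and $Q\neq0$ on $\overline{\D}$; thus $\cR_0=\{0\}$ and
$\cR_n+\cR_m\subset\cR_{n+m}$. By Kronecker's theorem $H[r]$ has rank at most
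$n$ for $r\in\cR_n$. Define
\[
E_n(u)^2=\inf\Big\{\int_{\D}|u-r|^2\big(1+\beta(z,Z)\big)\,dA:\
r\in\cR_n,\ 0\in Z\subset\D,\ \#Z\leq n+1\Big\}.
\]

\begin{theorem}\label{main}
There is an absolute positive integer $C$ such that, for all $b$ and all
$n\geq0$,
\begin{enumerate}
\item $\tau_{3n}(H_b)\leq C\,E_n(u)$,
\item $E_{Cn}(u)\leq C\,\tau_n(H_b)$.
\item Consequently, for $0<p<2$,
\[
\|H_b\|_{\cS_p}^p\sim\sum_{n=0}^\infty
\Big(\frac{E_n(u)}{\sqrt{n+1}}\Big)^p ,
\]
and $H_b\in\cS_p$ if and only if the series converges.
\end{enumerate}
\end{theorem}

The work is in part (2). We first approximate without the weight. We then
bound the number of annuli on which the remainder oscillates, and finally we
use that bound to construct $r$ and $Z$.

\subsection{Approximation without the Weight}

The next proof applies Borsuk's theorem to Blaschke products. This device is
due to Fisher and Micchelli \cite{FM}; for related arguments with Hankel
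operators see \cite{BaS}.

\begin{lemma}\label{borsuk}
If $H_b$ is compact then there is $r\in\cR_n$ with
$\|u-r\|\leq\sqrt{n+1}\,s_n(H_b)$.
\end{lemma}

\begin{proof}
Let $0\neq c\in\mathbb{C}^{n+1}$. By the Carath\'eodory-Fej\'er theorem
\cite{G}, exactly one function with initial Taylor coefficients $c$ has the
least possible $H^\infty$ norm $m(c)$, and it equals $m(c)B_c$ with $B_c$ a
Blaschke product of degree at most $n$. Since $m$ is a norm on
$\mathbb{C}^{n+1}$, uniqueness and normal families show that $c\mapsto B_c$ is
odd and is continuous for locally uniform convergence. Also
$\|B_c\|_{\cD}^2=1+\deg B_c\leq n+1$, so the map is weakly continuous into
$\cD$.

Choose $f_1,\dots,f_n$ so that $|H_b(f,g)|\leq s_n\|f\|_{\cD}\|g\|_{\cD}$
whenever $f$ is orthogonal to them. By Borsuk's theorem an odd continuous map
from the unit sphere of $\mathbb{C}^{n+1}$ to $\mathbb{C}^n$ has a zero. Hence
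some $B=B_c$ is orthogonal to all the $f_j$. Carleson's formula for the
Dirichlet integral \cite{C} gives $\|g\|_{\cD}\leq\|Bg\|_{\cD}$, and so
\[
|\langle Bg,b\rangle_{\cD}|\leq\sqrt{n+1}\,s_n\|Bg\|_{\cD},\qquad g\in\cD.
\]
Thus $b$ is within $\sqrt{n+1}\,s_n$ of a function $b_1\perp B\cD$. Such a
function is a combination of the kernels $k_\zeta$ at the zeros of $B$ and, at
multiple zeros, their $\bar\zeta$ derivatives. Hence $r=(zb_1)'\in\cR_n$.
\end{proof}

\subsection{Oscillation on Annuli}

By an \emph{annulus} we mean a set
\[
\Omega=\Omega(\xi,s,t)=\{z\in\mathbb{C}:s\leq|z-\xi|\leq t\},\qquad
\xi\in\T,\quad0<s<t\leq2^{-7}.
\]
Its enlargement is $\Omega^*=\{2^{-7}s\leq|z-\xi|\leq2^7t\}$, and a family of
annuli is \emph{separated} if the enlargements are pairwise disjoint. For
$z\in\Omega\cap\D$ put
\[
W_\Omega(z)=1+\log\frac{|z-\xi|}{\delta(z)}
+\min\Big(\log\frac{|z-\xi|}{s},\ \log\frac{t}{|z-\xi|}\Big).
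\]
By (\ref{hyp}), $W_\Omega(z)$ differs by $O(1)$ from the hyperbolic distance
of $z$ to the pair of points $(1-s)\xi$, $(1-t)\xi$. The function
$\log(|z-\xi|/\delta(z))$ has bounded averages over the shells
$h\leq|z-\xi|\leq2h$. Summing over shells gives
\begin{equation}\label{shell}
\int_\Omega W_\Omega\,dA\lesssim t^2,\qquad
\int_\Omega\frac{W_\Omega\,dA}{|z-\xi|^4}\lesssim\frac1{s^2}.
\end{equation}
Define
\begin{equation}\label{osc}
\osc(u,\Omega)^2=\min_{c_0,c_1\in\mathbb{C}}\int_\Omega
\Big|u(z)-c_0-\frac{c_1}{z-\xi}\Big|^2W_\Omega(z)\,dA(z).
\end{equation}
Let $N(u,\lambda)$ be the supremum of the cardinalities of separated families
of annuli each of which has $\osc(u,\Omega)>\lambda$.

We connect this with $H[u]$ through the kernel
\[
\Lambda(z,w)=\frac{u(z)-u(w)}{z-w}=\sum_{i,j\geq0}u_{i+j+1}z^iw^j
\]
on $L^2(dA)$. In normalized monomials its matrix is
$u_{i+j+1}/\sqrt{(i+1)(j+1)}$, the complex conjugate of the matrix of the form
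$H[u](zf,g)$. Since $\|zf\|_{\cD}^2\leq2\|f\|_{\cD}^2$,
\begin{equation}\label{loewner}
K(\Lambda,\lambda)\leq2K(H[u],\lambda).
\end{equation}
Given $\Omega$, put $\Omega'=\{z\in\D:2^{-6}s\leq|z-\xi|\leq2^6t\}$ and
$v(z)=1/(z-\xi)$. Let $\Pi_\Omega$ be the orthogonal projection of $L^2(dA)$
onto the functions that are supported in $\Omega'$ and orthogonal to $v$
there. Write $\Lambda_\Omega=(\Pi_\Omega\otimes\Pi_\Omega)\Lambda$.

\begin{lemma}\label{local}
If $H[u]\in\cS_2$ then
$\osc(u,\Omega)^2\lesssim\|\Lambda_\Omega\|_{\cS_2}^2+\int_{\Omega'}|u|^2dA$.
\end{lemma}

\begin{proof}
Denote the right side by $\Theta$. On $\Omega'$ put $dm=|v|^2dA$,
$\varphi=u/v$ and $x(z)=\log_2(2^6|z-\xi|/s)$. Then $x$ ranges over an
interval $[0,\ell]$ with $\ell\geq12$, and $\Omega$ corresponds to
$[6,\ell-6]$. The image of $m$ under $x$ is comparable to Lebesgue measure,
and $\int|\varphi|^2dm\leq\Theta$. We have the identity
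\begin{equation}\label{identity}
F(z,w):=-\frac{\Lambda(z,w)}{v(z)v(w)}
=\varphi(z)+\frac{z-\xi}{w-z}\big(\varphi(z)-\varphi(w)\big).
\end{equation}
On $\Omega'\times\Omega'$ the kernel $\Lambda-\Lambda_\Omega$ is symmetric and
of the form $v\otimes g_1+g_2\otimes v$. Hence there is $f\in L^2(m)$ with
\begin{equation}\label{sym}
\iint|F(z,w)-f(z)-f(w)|^2\,dm\,dm\leq\Theta.
\end{equation}
On $\Delta=\{x(z)\leq x(w)-1\}$ the fraction on the right of (\ref{identity})
is $O(2^{x(z)-x(w)})$. With $g=\varphi-f$ it follows that
\[
\iint_\Delta|g(z)-f(w)|^2\,dm\,dm\lesssim\Theta.
\]
Let $c$ be the $m$-average of $f$ over $\{x\geq3\ell/4\}$. Restrict the last
integral first to $\{x(z)\leq\ell/2,\ x(w)\geq3\ell/4\}$ and then to
$\{x(z)\leq\ell/4,\ x(w)\geq\ell/2\}$. This gives, in turn,
\[
\ell\int_{x\leq\ell/2}|g-c|^2dm\lesssim\Theta,\qquad
\ell\int_{x\geq\ell/2}|f-c|^2dm\lesssim\Theta.
\]
Every point of $\Delta$ has $x(z)\leq\ell/2$ or $x(w)\geq\ell/2$. Hence both
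$|g(z)-c|^2$ and $|f(w)-c|^2$ have integral $O(\Theta)$ over $\Delta$, that is,
\[
\int|g-c|^2(\ell-1-x)_+\,dm+\int|f-c|^2(x-1)_+\,dm\lesssim\Theta.
\]
Since $\varphi=f+g$,
\begin{equation}\label{along}
\int_{2\leq x\leq\ell-2}|u-2cv|^2\min(x,\ell-x)\,dA\lesssim\Theta.
\end{equation}
In particular $\ell|c|^2\lesssim\Theta$, and hence
$\int_{x\geq2}|f|^2dm\lesssim\Theta$.

It remains to treat the term $\log(|z-\xi|/\delta(z))$ of the weight. For
$z\in\Omega\cap\D$ let
\[
V(z)=\{w\in\D:\ \delta(z)\leq|w-z|\leq\min(2\delta(w),|z-\xi|/2)\}.
\]
For $w\in V(z)$ we have $|x(w)-x(z)|\leq1$. So (\ref{sym}) and the bound on
$f$ give $\int_\Omega\int_{V(z)}|\Lambda|^2dA\,dA\lesssim\Theta$. Now integrate
\[
\frac{|u(z)|^2}{|z-w|^2}\leq2|\Lambda(z,w)|^2+2\frac{|u(w)|^2}{|z-w|^2}
\]
over the same set. There $|z-w|\sim\delta(w)$, so the last term contributes
$O(\Theta)$. The set $V(z)$ contains the part $\delta(z)\leq|w-z|\leq|z-\xi|/2$
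of a sector of fixed aperture that points from $z$ toward the origin. Therefore
\[
\int_\Omega|u|^2\log\frac{|z-\xi|}{\delta(z)}\,dA\lesssim\Theta.
\]
The same integral with $2cv$ in place of $u$ is $O(\ell|c|^2)=O(\Theta)$.
Together with (\ref{along}) this proves the lemma, with $c_0=0$ and $c_1=2c$.
\end{proof}

\begin{lemma}\label{count}
If $H[u]\in\cS_2$ and $\lambda>0$ then
\[
\lambda^2N(u,\lambda)\lesssim K(H[u],\lambda)+\|u\|^2+\lambda^2.
\]
\end{lemma}

\begin{proof}
Let $\Omega_1,\dots,\Omega_N$ be separated, with $\osc(u,\Omega_j)>\lambda$.
Write $\Pi_j=\Pi_{\Omega_j}$, $\Pi=\sum\Pi_j$ and
$\mu_j=\int_{\Omega_j'}|u|^2dA$. Then
\[
(\Pi\otimes\Pi)\Lambda=\sum_j\Lambda_{\Omega_j}+D(z,w)+D(w,z),\qquad
D=\sum_{i\neq j}(\Pi_i\otimes\Pi_j)\frac{u(z)}{z-w}.
\]
Since $K(T,\lambda)\geq\min(\lambda^2,\|T\|_{\cS_2}^2)$, Lemma \ref{local}
gives $\lambda^2\lesssim K(\Lambda_{\Omega_j},\lambda)+\mu_j$. The sum of the
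$\Lambda_{\Omega_j}$ is an orthogonal sum, and so
\begin{equation}\label{diag}
N\lambda^2\lesssim K(\Lambda,\lambda)+K(D,\lambda)+\|u\|^2.
\end{equation}

To estimate $K(D,\lambda)$ define $L^2$-valued functions
\[
e_j(z)=\Pi_j\Big(\frac{1_{\Omega_j'}(\cdot)}{z-\cdot}\Big)
\quad\text{for }z\notin\Omega_j^*,\qquad
e_j(z)=0\quad\text{for }z\in\Omega_j^*,
\]
and let $e=\sum e_j$, a sum of orthogonal terms. Then $D=(\Pi\otimes I)D_0$,
where $D_0(z,\cdot)=u(z)e(z)$ for $z\in\bigcup\Omega_i'$. We modify $D_0$ twice.

First pick $\eta_i\in\Omega_i\cap\T$. For $z\in\Omega_i'$,
\[
\|e(z)-e(\eta_i)\|^2\leq\int_{\D\setminus\Omega_i^*}
\Big|\frac1{z-w}-\frac1{\eta_i-w}\Big|^2dA(w)\lesssim1.
\]
Indeed, if $\Omega_i=\Omega(\xi,s,t)$, the difference is $O(1/s)$ on the inner
component of the complement of $\Omega_i^*$ and $O(t/|w-\xi|^2)$ on the outer
one. Thus replacing $e(z)$ by $e(\eta_i)$ on each $\Omega_i'$ changes $D_0$ by
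a kernel whose squared Hilbert-Schmidt norm is $O(\|u\|^2)$.

Next, each $e_j$ has total variation $O(1)$ on $\T$. To see this let
$\Omega_j=\Omega(\xi,s,t)$. On the inner component we have
$\|e_j'(z)\|\lesssim1/s$, and $e_j(\xi)=0$ by the definition of $\Pi_j$. On
the outer component we have $\|e_j(z)\|\lesssim t/|z-\xi|$ and
$\|e_j'(z)\|\lesssim t/|z-\xi|^2$. These estimates bound the variation on the
two arcs of $\T\setminus\Omega_j^*$ and the four jumps.

Fix $0<\varepsilon<1$. Going once around $\T$, divide the $\eta_i$ into
consecutive groups, each as long as possible subject to being a single point
or having $\sum\mu_i\leq\varepsilon\lambda^2$. Two successive groups together
have mass greater than $\varepsilon\lambda^2$, so there are at most
$1+2\|u\|^2/(\varepsilon\lambda^2)$ groups. Replace each $\eta_i$ by the first
point of its group. The rank of the resulting kernel is at most the number of
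groups. The squared Hilbert-Schmidt norm of this second change is at most
$\varepsilon\lambda^2\sum_j(\operatorname{Var}_{\T}e_j)^2
\lesssim\varepsilon N\lambda^2$. Hence
\[
K(D,\lambda)\lesssim\lambda^2+\varepsilon^{-1}\|u\|^2+\varepsilon N\lambda^2.
\]
Insert this in (\ref{diag}), take $\varepsilon$ to be a small absolute
constant, and use (\ref{loewner}).
\end{proof}

\subsection{Construction of the Approximant}

\begin{lemma}\label{build}
Let $u\in A^2$ and $\lambda>0$, and suppose that
$M=1+N(u,\lambda)+\|u\|^2/\lambda^2$ is finite. Then
$E_n(u)^2\lesssim M\lambda^2$ for some $n\lesssim M$.
\end{lemma}

\begin{proof}
Call an annulus \emph{good} if $\osc(u,\Omega)\leq\lambda$ and
$\int_\Omega|u|^2dA\leq\lambda^2$, and \emph{bad} otherwise. A separated family
of bad annuli has at most $M$ members.

\emph{Step 1: good annuli.} Let $\Omega(\xi,s,t)$ be good, with $t\geq2s$, and
let $c_0,c_1$ be optimal in (\ref{osc}). The function $c_0+c_1/(z-\xi)$ has
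norm at most $2\lambda$ in $L^2(\Omega\cap\D)$. Cauchy's estimates on the disk
of radius $t/4$ about $(1-3t/4)\xi$ give $t|c_0|+|c_1|\lesssim\lambda$. By
(\ref{shell}) we may discard $c_0$, and so
\begin{equation}\label{good}
\int_\Omega\Big|u-\frac{c_1}{z-\xi}\Big|^2W_\Omega\,dA\lesssim\lambda^2,\qquad
|c_1|^2\log\frac ts\lesssim\lambda^2.
\end{equation}
If $\Omega(\xi,s,t)$ is good for all small $s$, then $c_1\to0$ as $s\to0$, and
Fatou's lemma gives
\begin{equation}\label{disk}
\int_{|z-\xi|\leq t}|u|^2\big(1+\beta(z,(1-t)\xi)\big)\,dA\lesssim\lambda^2.
\end{equation}

\emph{Step 2: there is a set $X\subset\T$ with $\#X\lesssim M$ which meets
$\Omega^*$ for every bad $\Omega$.} The sets $\Omega^*$ are closed and finite
powers of $\T$ are compact, so it suffices to treat a finite family of bad
annuli. Select a member $\Omega(\xi,s,t)$ with the least $t$. Suppose that its
enlargement meets that of a member $\Omega_1=\Omega(\xi_1,s_1,t_1)$. The
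interval $[2^{-7}s_1,2^7t_1]\subset[0,1]$ then has length at least $t$ and
comes within $2^7t$ of $|\xi-\xi_1|$. Hence $\Omega_1^*\cap\T$ contains an arc
of length $t$ at distance $O(t)$ from $\xi$. A bounded number of points
therefore meet all these $\Omega_1^*$. Remove those annuli and repeat. The
selected annuli are separated, so the process ends after at most $M$ steps. We
add $\pm1$ to $X$, so that $\diam X=2$.

\emph{Step 3: clusters.} Call a nonempty proper subset $Y\subset X$ a
\emph{cluster} if $g(Y):=\dist(Y,X\setminus Y)\geq2^{20}\diam Y$. Two clusters
are disjoint or nested, since otherwise $g(Y)\leq\diam Y'$ and
$g(Y')\leq\diam Y$. Hence there are at most $2\#X$ of them. For each choose
$\xi_Y\in Y$ and put
\[
s_Y=2^8\diam Y,\qquad t_Y=2^{-8}g(Y),\qquad
\Omega_Y=\{s_Y\leq|z-\xi_Y|\leq t_Y\}.
\]
Then $t_Y\geq16s_Y$. If $\#Y>1$ then $\Omega_Y^*$ misses $X$, so (\ref{good})
holds on $\Omega_Y$ with a constant $c_1=c_Y$, $|c_Y|\lesssim\lambda$. If
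$\#Y=1$ then $\Omega_Y$ is a disk on which (\ref{disk}) holds.

The sets $\Omega_Y$ are pairwise disjoint. Indeed, if $Y\cap Y'=\emptyset$ then
$|\xi_Y-\xi_{Y'}|>t_Y+t_{Y'}$. If $Y\subsetneq Y'$ then $g(Y)\leq\diam Y'$, so
$\Omega_Y$ lies within $2\diam Y'<s_{Y'}$ of $\xi_{Y'}$.

\emph{Step 4: the rest of the disk.} Order $X$ as $\xi_1,\xi_2,\dots$, each
point being at the largest possible distance $d_i$ from its predecessors, with
$d_1=\infty$. The $d_i$ are nonincreasing, and for each $h>0$ every point of
$X$ is within $h$ of some $\xi_i$ with $d_i>h$.

Suppose that $z\in\D$ is in no $\Omega_Y$. Put $d=\dist(z,X)$ and
$Y=\{\xi\in X:|\xi-z|\leq2^{11}d\}$. If $\diam Y<2^{-11}d$, then $Y\neq X$, all
of $Y$ is within $2d$ of $z$, and $g(Y)\geq2^{10}d$. So $Y$ is a cluster and
$s_Y\leq d\leq|z-\xi_Y|\leq2d\leq t_Y$, a contradiction. Hence
$\diam Y\geq2^{-11}d$. Taking $h=2^{-13}d$ we find $j<i$ such that $d_i>h$ and
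both $\xi_j$ and $\xi_i$ are within $O(d)$ of $z$. Since
$d_i\leq|\xi_i-\xi_j|$, we have $d_i\sim d$. Thus $z$ belongs to one of the sets
\[
G_i=\{z\in\D:\ |z-\xi_i|\leq C_0d_i,\ \dist(z,X)\geq d_i/C_0\},\qquad
2\leq i\leq\#X,
\]
where $C_0$ is absolute.

Let $t$ be a small absolute multiple of $d_i$. The part of $G_i$ where
$\delta(z)<t/2$ is covered by $O(1)$ disks $|z-\xi|\leq t$ with $\xi\in\T$ and
$\dist(\xi,X)>2^7t$. On each of them (\ref{disk}) holds. The remaining part of
$G_i$ has bounded hyperbolic diameter.

Let $Z$ consist of the origin, one point from each of these remaining parts,
the points $(1-t)\xi$ for the disks just used, the points $(1-t_Y)\xi_Y$ for
all clusters, and the points $(1-s_Y)\xi_Y$ for $\#Y>1$. Then
$\#Z\lesssim M$, and adding the estimates gives
\begin{equation}\label{U}
\int_{\D}|u-U|^2\big(1+\beta(z,Z)\big)\,dA\lesssim M\lambda^2,\qquad
U=\sum_{\#Y>1}\frac{c_Y1_{\Omega_Y}}{z-\xi_Y}.
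\end{equation}

\emph{Step 5: the rational function.} Put
\[
r(z)=\sum_{\#Y>1}c_Y\Big(\frac1{z-(1+s_Y)\xi_Y}-\frac1{z-(1+t_Y)\xi_Y}\Big)
\in\cR_{4\#X}.
\]
List the pairs $(\xi_Y,s_Y)$ and $(\xi_Y,t_Y)$ that occur here as
$(\eta_a,h_a)$, and write $D_a(z)=h_a+|z-\eta_a|$. In $\D$ we have
$|z-(1+h_a)\eta_a|\sim D_a$, and therefore
\[
\Big|\frac1{z-(1+h_a)\eta_a}-\frac{1_{\{|z-\eta_a|>h_a\}}}{z-\eta_a}\Big|
\lesssim\frac{h_a}{D_a^2}.
\]
Hence $|r-U|\lesssim\lambda\sum_ah_aD_a^{-2}$ almost everywhere. The
$\Omega_Y$ are disjoint, so we can choose disjoint arcs of $\T$, one for each
$a$, of length comparable to $h_a$ and within $2h_a$ of $\eta_a$. It follows
that
\[
\sum_a\frac{h_a}{D_a^{3/2}}\lesssim\int_{\T}\frac{|d\eta|}{|z-\eta|^{3/2}}
\lesssim\delta(z)^{-1/2}.
\]
Since $(1-h_a)\eta_a\in Z$, (\ref{hyp}) gives
$1+\beta(z,Z)\lesssim(D_a^2/(h_a\delta(z)))^{1/4}$ for every $a$. By the
Cauchy-Schwarz inequality,
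\[
\int_{\D}|r-U|^2\big(1+\beta(z,Z)\big)\,dA\lesssim
\lambda^2\sum_a\int_{\D}\frac{h_a^{3/4}\,dA}{D_a^2\,\delta^{3/4}}.
\]
Each of the last integrals is $O(1)$, because
$\int_{|z-\eta_a|\leq R}\delta^{-3/4}dA\lesssim R^{5/4}$. With (\ref{U}) this
proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For (1), take $r$ and $Z$ as in the definition of $E_n(u)$. The maps
$f\mapsto(zf)'$ and $g\mapsto zg'$ are contractions from $\cD$ to $L^2(dA)$.
So by (\ref{form}) we have $\tau_{2n}(H[u-r])\leq2\tau_n(T)$, where
$T:\cD\to L^2(dA)$ is multiplication by $\bar u-\bar r$. For $z\in\D$ let
$\zeta$ be a nearest point of $Z$, and put $\tilde k_z=k_\zeta$ if
$\zeta\neq0$ and $\tilde k_z=0$ otherwise. The operator
$g\mapsto(\bar u-\bar r)(z)\langle g,\tilde k_z\rangle_{\cD}$ has rank at most
$n$. By (\ref{kernel}),
\[
\tau_n(T)^2\leq\int_{\D}|u-r|^2\|k_z-\tilde k_z\|_{\cD}^2\,dA
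\lesssim\int_{\D}|u-r|^2\big(1+\beta(z,Z)\big)\,dA.
\]
Since $H[r]$ has rank at most $n$, (1) follows.

For $n=0$, part (2) is Theorem \ref{known}(2). Let $n\geq1$ and suppose that
$\tau=\tau_n(H_b)$ is finite. If $\tau=0$ then $u\in\cR_n$ by Lemma
\ref{borsuk}. Otherwise put $\lambda^2=\tau^2/n$. Since
$(n+1)s_{2n}^2\leq\tau^2$, Lemma \ref{borsuk} provides $r\in\cR_{2n}$ with
$\|u-r\|^2\leq2\tau^2$. Also $\tau_{3n}(H[u-r])\leq\tau$, so
$K(H[u-r],\lambda)\leq4\tau^2$. Lemma \ref{count} gives
$N(u-r,\lambda)\lesssim n$. Lemma \ref{build} then gives $m\lesssim n$ with
$E_{m+2n}(u)\leq E_m(u-r)\lesssim\tau$.

Part (3) follows from (1), (2) and Stechkin's equivalence
\[
\sum s_n^p\sim\sum(n+1)^{-p/2}\tau_n^p,\qquad0<p<2.
\]
The latter comes from $(n+1)s_{2n}^2\leq\tau_n^2$ and
$\tau_{2^k}^p\leq\sum_{j\geq k}2^{jp/2}s_{2^j}^p$.
\end{proof}

\section{The Trace Class}

On the Hardy space the trace class symbols are exactly the functions in $B_1$.
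On $\cD$ that condition is necessary but not sufficient. What has to be added
is a condition on the oscillations (\ref{osc}).

\begin{theorem}\label{trace}
$H_b$ is in the trace class if and only if
\begin{enumerate}
\item $\displaystyle\int_{\D}|b''|\,dA<\infty$, and
\item $\displaystyle\int_0^\infty N(u,\lambda)\,d\lambda<\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{known}(3) we may assume (1). Then $u'\in L^1(dA)$, and the
decomposition theorem of Coifman and Rochberg (\cite{CR}, \cite[Ch.~4]{Z})
gives, after an integration,
\[
u=\sum_j\alpha_j\kappa_{a_j},\qquad
\kappa_a(z)=\frac{1-|a|^2}{(1-\bar az)^2},\qquad\sum|\alpha_j|<\infty,
\]
with $\{a_j\}$ hyperbolically separated. In particular $\{\kappa_{a_j}\}$ is a
Bessel sequence in $A^2$.

We claim that if $\Omega^*$ does not contain the pole $a^*=1/\bar a$, then
\begin{equation}\label{atom}
\osc(\kappa_a,\Omega)^{1/2}\lesssim\int_{\Omega^*\cap\T}
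\frac{\delta(a)^{1/2}}{|1-\bar a\eta|^{3/2}}\,|d\eta|.
\end{equation}
For $a=0$ the left side vanishes. Let $a\neq0$ and $\Omega=\Omega(\xi,s,t)$.
If $|a^*-\xi|>2^7t$ then $|1-\bar az|\sim|1-\bar a\xi|$ for $|z-\xi|\leq2t$.
Taking $c_0=\kappa_a(\xi)$, $c_1=0$ and using (\ref{shell}), we get
$\osc(\kappa_a,\Omega)\lesssim\delta(a)t^2|1-\bar a\xi|^{-3}$. Integration over
$t\leq|\eta-\xi|\leq2t$ gives (\ref{atom}). If $|a^*-\xi|<2^{-7}s$ then
$|1-\bar az|\sim|z-\xi|$ for $|z-\xi|\geq s$. Taking $c_0=c_1=0$ and using
(\ref{shell}), we get $\osc(\kappa_a,\Omega)\lesssim\delta(a)/s$. Integration
over $s\leq|\eta-\xi|\leq2s$ again gives (\ref{atom}).

Let $r_\lambda$ be the sum of those terms $\alpha_j\kappa_{a_j}$ for which
$|\alpha_j|>\lambda$, and let $n(\lambda)$ be their number. Thus
$r_\lambda\in\cR_{2n(\lambda)}$. Put
\[
\Psi(\lambda)=\sum_j\min\Big\{\Big(\frac{|\alpha_j|}\lambda\Big)^{1/2},
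\Big(\frac{|\alpha_j|}\lambda\Big)^2\Big\},\qquad\text{so that}\quad
\int_0^\infty\Psi\,d\lambda=3\sum|\alpha_j|<\infty.
\]
In a separated family at most $n(\lambda)$ enlargements contain a pole of
$r_\lambda$. The integral in (\ref{atom}), taken over all of $\T$, is $O(1)$.
Hence the sum of $\osc(r_\lambda,\Omega)^{1/2}$ over the other members of the
family is $O(\sum_{|\alpha_j|>\lambda}|\alpha_j|^{1/2})$. Using also the Bessel
property, we obtain
\begin{equation}\label{Psi}
n(\lambda)+N(r_\lambda,\lambda/2)+\lambda^{-2}\|u-r_\lambda\|^2
\lesssim\Psi(\lambda).
\end{equation}

Suppose that $H_b\in\cS_1$. By the subadditivity of $\osc$, Lemma \ref{count}
and (\ref{Psi}),
\[
N(u,2\lambda)\leq N(u-r_\lambda,\lambda)+N(r_\lambda,\lambda)
\lesssim1+\lambda^{-2}K(H_b,\lambda)+\Psi(\lambda).
\]
Since $W_\Omega(z)\lesssim1+\beta(0,z)$, Theorem \ref{known}(2) shows that
$N(u,\lambda)=0$ for large $\lambda$. Now (2) follows from (\ref{Kint}).

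Conversely, suppose that (2) holds. We have
$N(u-r_\lambda,\lambda)\leq N(u,\lambda/2)+N(r_\lambda,\lambda/2)$. Apply Lemma
\ref{build} and Theorem \ref{main}(1) to $u-r_\lambda$, and use (\ref{Psi}).
The result is
\[
\lambda^{-2}K(H_b,\lambda)\lesssim1+N(u,\lambda/2)+\Psi(\lambda).
\]
In particular $H_b\in\cS_2$, so the left side is integrable over
$(1,\infty)$. The right side is integrable over $(0,1)$. By (\ref{Kint}),
$H_b\in\cS_1$.
\end{proof}

\begin{remark}
For $p\leq1$ a criterion has to detect cancellation as well as size. Let $a<1$
be close to $1$, put $L=\log(1/(1-a))$, and compare
\[
u=(1-az)^{-1},\qquad\tilde u=(1-az)^{-1+i}.
\]
For each $m\geq0$ we have $|u^{(m)}|\sim|\tilde u^{(m)}|$ pointwise, uniformly
in $a$. The form $H[u](f,g)=f(a)g(a)$ has rank one, so
$\|H[u]\|_{\cS_p}\sim L$ for all $p$.

Now consider a shell $\Omega(1,h,2h)$ with $h\geq1-a$. At its real points in
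$\D$ we have $|((z-1)\tilde u)''|\gtrsim h^{-2}$. By Cauchy's estimates the
$L^2$ distance on the shell from $\tilde u$ to the span of $1$ and $1/(z-1)$
is bounded below. Hence $\osc(\tilde u,\Omega(1,s,t))\gtrsim\log(t/s)$ for
$1-a\leq s\leq t/2$, and $N(\tilde u,\lambda)\gtrsim L/\lambda$ for
$1\leq\lambda\leq L/C$. Since $\|\tilde u\|^2\sim L$, Lemma \ref{count} gives
$K(H[\tilde u],\lambda)\gtrsim L\lambda$ for $C\leq\lambda\leq L/C$, if $C$ is
large. By (\ref{Kint}),
\[
\|H[\tilde u]\|_{\cS_1}\gtrsim L\log L,\qquad
\|H[\tilde u]\|_{\cS_p}\gtrsim L^{1/p}\quad(p<1).
\]
Thus for $p\leq1$ no weighted $L^q$ norm of $u$ or of one of its derivatives
is equivalent to $\|H[u]\|_{\cS_p}$.
\end{remark}

\section{Carleson Measures and Schatten Classes}

\subsection{Carleson Measures}

Let $\mu$ be a finite positive measure on $\D$ and let
$J_\mu:\cD\to L^2(\mu)$ be the inclusion. For the Hardy and Bergman spaces,
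Luecking \cite{L} characterized the Schatten class inclusions by a sum over
Whitney boxes. For $\cD$ the boxes have to be grouped into chains.

For a half-open dyadic arc $I\subset\T$, of normalized length $|I|$ and with
midpoint $\xi_I$, put
\[
S(I)=\{\rho\xi:\xi\in I,\ 1-|I|\leq\rho<1\},\qquad z_I=(1-|I|)\xi_I.
\]
Let $Q(I)$ be the part of $S(I)$ where $\rho<1-|I|/2$. We say that $I$ has
\emph{level} $k\in\mathbb{Z}$ if $2^{-k-1}<\mu(S(I))\leq2^{-k}$. An arc of
level $k$ cannot contain two disjoint arcs of level $k$. Nor can it contain an
infinite nested sequence of them, because the boxes would have empty
intersection. Hence the arcs of level $k$ inside a maximal one form a finite
nested family $\gamma$, which we call a \emph{chain}. Put
\[
a_\gamma=2^{-k}\,\#\gamma\sim\sum_{I\in\gamma}\mu(S(I)).
\]

\begin{theorem}\label{embed}
Let $\mu$ be a finite positive measure on $\D$.
\begin{enumerate}
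\item For $1<p<\infty$ we have, summing over the chains of all levels,
\[
\|J_\mu\|_{\cS_p}^p\sim\sum_\gamma a_\gamma^{p/2}.
\]
\item For $2\leq p<\infty$ we also have
\[
\|J_\mu\|_{\cS_p}^p\sim\sum_I\mu(S(I))^{p/2}\Big(\log\frac2{|I|}\Big)^{p/2-1}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Write $q=p/2$. We begin with the upper estimate in (1), and pass to the dyadic
tree as in \cite{ARS}. Let $B_I$ be the hyperbolic disk about $z_I$ of a fixed
large radius. These disks have bounded overlap, so
$f\mapsto(f'|_{B_I})_I$ is bounded from $\cD$ to $\bigoplus A^2(B_I)$. Define
operators from $\cD$ to $L^2(\mu)$ by
\[
R_1f=\sum_I1_{Q(I)}\big(f-f(z_I)\big),\qquad R_2f=\delta f'.
\]
Each is that map followed by an orthogonal sum of operators from $A^2(B_I)$ to
$L^2(Q(I),\mu)$. Move $z_I$ to the origin and expand in Taylor series. This
shows that the $n$th singular value of the $I$th summand is
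$O(\mu(Q(I))^{1/2}\theta^n)$, with an absolute $\theta<1$. Hence
\begin{equation}\label{whitney}
\|R_1\|_{\cS_p}^p+\|R_2\|_{\cS_p}^p\lesssim\sum_I\mu(Q(I))^q.
\end{equation}
On a chain of level $k$ we have $\sum_{I\in\gamma}\mu(Q(I))\leq2^{-k}$. Since
$q>1/2$, H\"older's inequality gives
$\sum_{I\in\gamma}\mu(Q(I))^q\leq2^{-kq}(\#\gamma)^{(1-q)_+}\leq a_\gamma^q$.
This takes care of $R_1$.

Put $\phi(\T)=f(0)$ and $\phi(I)=f(z_I)-f(z_{\hat I})$, where $\hat I$ is the
parent of $I$. Then $\|\phi\|_{\ell^2}\lesssim\|f\|_{\cD}$ and
\[
(J_\mu-R_1)f=T\phi:=\sum_I\phi(I)1_{S(I)}.
\]
It remains to estimate $T:\ell^2\to L^2(\mu)$. Let $T_\gamma$ be its
restriction to $\ell^2(\gamma)$ and let $I_\gamma$ be the largest arc of
$\gamma$. The kernel of $T_\gamma$ is a triangular truncation of the rank one
kernel $1_{S(I_\gamma)}(z)1_\gamma(I)$, so
$\|T_\gamma\|_{\cS_p}^2\lesssim a_\gamma$. If $p\leq2$, the $q$-triangle
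inequality in $\cS_q$ finishes the estimate:
\[
\|T\|_{\cS_p}^p=\Big\|\sum T_\gamma T_\gamma^*\Big\|_{\cS_q}^q
\leq\sum\|T_\gamma\|_{\cS_p}^p\lesssim\sum a_\gamma^q.
\]

Suppose that $p>2$. The matrix of $T^*T$ is $\mu(S(I)\cap S(I'))$. Write it as
$G_0+\sum_{d\geq1}(G_d+G_d^*)$, where $G_d$ keeps the entries for which the
level of $I'$ exceeds that of $I$ by $d$. Then
$G_0=\bigoplus T_\gamma^*T_\gamma$, which we have estimated. For $\gamma$ of
level $k$, let $\Gamma_d(\gamma)$ be the set of chains $\gamma'$ of level
$k+d$ with $I_{\gamma'}\subset I_\gamma$. Comparing masses,
\begin{equation}\label{few}
\#\Gamma_d(\gamma)\leq2^{d+1}.
\end{equation}
For fixed $d$ these sets are disjoint. Thus $G_d$ is an orthogonal sum of
blocks, with rows in $\gamma$ and columns in the chains of $\Gamma_d(\gamma)$.
Such a block has entries $\mu(S(I'))1_{\{I'\subset I\}}$. It is a triangular
truncation of a rank one matrix whose squared norm is at most
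\[
2^{-d}a_\gamma\sum_{\Gamma_d(\gamma)}a_{\gamma'}\lesssim
2^{-d/q}a_\gamma\Big(\sum_{\Gamma_d(\gamma)}a_{\gamma'}^q\Big)^{1/q};
\]
here we used (\ref{few}). Since $q>1$, Matsaev's theorem and the
Cauchy-Schwarz inequality give
$\|G_d\|_{\cS_q}^q\lesssim2^{-d/2}\sum a_\gamma^q$. Summing the norms over $d$
completes the upper estimate.

We turn to the lower estimate. For any points $w_I\in Q(I)$ the functions
\begin{equation}\label{hI}
h_I(z)=\frac{|I|}{1-\bar w_Iz}
\end{equation}
form a Bessel sequence in $\cD$. This follows from
$\langle f,h_I\rangle_{\cD}=|I|(zf)'(w_I)$ and subharmonicity. Take $w_I=z_I$.
Then $\operatorname{Re}h_I\gtrsim1$ on $S(I)$. The functions
$h_\gamma=(\#\gamma)^{-1/2}\sum_{I\in\gamma}h_I$ also form a Bessel sequence,
and $\operatorname{Re}h_\gamma\gtrsim(\#\gamma)^{1/2}$ on the smallest box
$S_\gamma$ of $\gamma$.

Take any $N$ chains with $a_\gamma\geq\lambda^2$. Keep at least half of them,
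with levels of the same parity. Their boxes $S_\gamma$ form a forest under
inclusion, and at least half of the vertices of a forest have at most one
child. For such a vertex let $F_\gamma$ be $S_\gamma$ with its child, if any,
removed. The $F_\gamma$ are disjoint. If $\gamma$ has level $k$ then its child
has level at least $k+2$, so $\mu(F_\gamma)\geq2^{-k-2}$. Pair
$J_\mu h_\gamma$ with $\mu(F_\gamma)^{-1/2}1_{F_\gamma}$ and use
(\ref{bessel}). We get $N\lambda\lesssim\sum_{j<N}s_j(J_\mu)$. Thus the
decreasing rearrangement of $\{a_\gamma^{1/2}\}$ is dominated by the
arithmetic means of the singular values. Hardy's inequality completes the
proof of (1).

For (2), let $n(I)=\log_2(2/|I|)$ be the number of dyadic arcs containing $I$.
We have $\sum_{I\in\gamma}n(I)^{q-1}\geq\sum_{j\leq\#\gamma}j^{q-1}
\gtrsim(\#\gamma)^q$, so the sum in (2) dominates the sum in (1). The converse
is clear for $q=1$. Let $q>1$ and let $\gamma'$ have level $k$. Sorting the
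ancestors of an arc $I\in\gamma'$ by level gives
\[
2^{-k}n(I)\leq\sigma_{\gamma'}:=\sum_{d\geq0}2^{-d}
\sum_{\gamma:\,\gamma'\in\Gamma_d(\gamma)}a_\gamma,
\]
where each inner sum has at most one term. Since also
$2^{-k}\#\gamma'\leq\sigma_{\gamma'}$, the chain $\gamma'$ contributes at most
$\sigma_{\gamma'}^q$ to the sum in (2). By (\ref{few}),
$\|\sigma\|_{\ell^q}\leq\sum_d2^{-d}2^{(d+1)/q}\|a\|_{\ell^q}
\lesssim\|a\|_{\ell^q}$.
\end{proof}

Since $\|T_gf\|_{\cD}\sim\|fg'\|$, this also settles the problem left open for
$\cD$ in \cite{PP}.

\begin{corollary}
Let $g\in\cD$ and $1<p<\infty$. Then $T_g\in\cS_p(\cD)$ if and only if the
chains of the measure $|g'|^2dA$ satisfy $\sum a_\gamma^{p/2}<\infty$.
\end{corollary}

For $p\leq1$ only constant $g$ occur, as is shown in \cite{PP}.

\subsection{Hankel Forms}

For $p>1$ the cancellation seen in Section 4 plays no role.

\begin{theorem}\label{large}
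Let $b\in\cD$ and let $d\mu=|(zb)'|^2dA$, with chains $\gamma$.
\begin{enumerate}
\item For $1<p<\infty$,
\[
\|H_b\|_{\cS_p}^p\sim\|J_\mu\|_{\cS_p}^p\sim
\sum_\gamma\Big(\sum_{I\in\gamma}\int_{S(I)}|(zb)'|^2dA\Big)^{p/2}.
\]
\item For $2\leq p<\infty$,
\[
\|H_b\|_{\cS_p}^p\sim\sum_I\Big(\int_{S(I)}|(zb)'|^2dA\Big)^{p/2}
\Big(\log\frac2{|I|}\Big)^{p/2-1}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{embed} only the first equivalence needs proof, and
(\ref{form}) gives $\|H_b\|_{\cS_p}\leq2\|J_\mu\|_{\cS_p}$.

Suppose that $H_b\in\cS_p$ and let $H'(f,g)=\int(zf)'g\,\bar u\,dA$. Then
\[
H'(z^i,z^j)=\frac{i+1}{i+j+1}H_b(z^i,z^j)
=\int_0^11_{\{(1-y)(i+1)>yj\}}\,dy\ H_b(z^i,z^j).
\]
Thus $H'$ is an average of triangular truncations of $H_b$, and
$\|H'\|_{\cS_p}\lesssim\|H_b\|_{\cS_p}$. If $P$ is the Bergman projection, the
functional $H'(\cdot,g)$ has norm $\|P(\bar gu)\|$.

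The orthogonal complement of $A^2$ is the closure of the functions
$\partial\psi$ with $\psi\in C_c^\infty(\D)$. For a polynomial $g$, integration
by parts and Hardy's inequality $\|\psi/\delta\|\lesssim\|\partial\psi\|$ give
$|\langle\bar gu,\partial\psi\rangle|\lesssim\|\delta g'u\|\,\|\partial\psi\|$.
Hence
\[
\|J_\mu g\|_{L^2(\mu)}^2=\|\bar gu\|^2\lesssim
\|P(\bar gu)\|^2+\|R_2g\|_{L^2(\mu)}^2.
\]
By the minimax principle and (\ref{whitney}),
\[
\|J_\mu\|_{\cS_p}^p\lesssim\|H_b\|_{\cS_p}^p+\sum_I\mu(Q(I))^{p/2}.
\]
Subharmonicity and the Hardy-Littlewood estimate of a function by its
derivative \cite[Ch.~4]{Z}, which applies because $p>1$, give
\[
\sum_I\mu(Q(I))^{p/2}\lesssim\int_{\D}|u|^p\delta^{p-2}dA
\lesssim\int_{\D}|(zu)'|^p\delta^{2p-2}dA
\lesssim\sum_I|I|^{2p}\sup_{Q(I)}|(zu)'|^p.
\]
Finally, the functions (\ref{hI}) satisfy $|H_b(h_I,h_I)|=|I|^2|(zu)'(w_I)|$.
By (\ref{bessel}) the last sum is $O(\|H_b\|_{\cS_p}^p)$.
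\end{proof}

The first equivalence in (1) is the Schatten class counterpart of Theorem
\ref{known}(1). The remark in Section 4 shows that it fails for every
$p\leq1$.

\section{Questions}

Theorems \ref{main}, \ref{trace} and \ref{large} together cover all
$0<p<\infty$. For $p\geq1$ the criteria use only local integrals of the
symbol, while for $p<1$ the criterion contains an infimum over rational
functions. We do not know whether that infimum can be replaced by a local
condition.

Theorem \ref{main} estimates the tails $\tau_n(H_b)$, not the individual
singular values. Put $e_n=\inf\{s_n(J_{|u-r|^2dA}):r\in\cR_n\}$. From
(\ref{form}) we have $s_{3n}(H_b)\leq2e_n$. Is it also true that
$e_{Cn}\leq Cs_n(H_b)$? For $n=0$ this is the theorem of \cite{ARSW1}.

\end{document}
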